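\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,dsfont,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathds 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\EW}{\mathbb E_{\mathcal W}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bN}{\mathbf N}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal growth condition for Polaron path measures]{The optimal growth condition in the functional central limit theorem for Polaron path measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
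\maketitle

\begin{quote}
{\small {\bf Abstract.}
Betz and Polzer proved a functional central limit theorem for Brownian motion reweighted by a translation invariant pair potential. They assumed a growth condition on the partition function and quasiconcavity of the potential, and conjectured that quasiconcavity is not needed. We disprove this conjecture, already for bounded rotationally symmetric potentials. For general potentials, the growth condition even allows paths that are arbitrarily close to ballistic. We identify a stronger growth condition which, together with stability, gives the functional central limit theorem for potentials of any shape, and we show that it is optimal. We also treat singular potentials of either sign at all couplings, including the anti-polaron.}

\vspace{1mm}
\noindent{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60F17, 60K05, 60K35, 81S40}
\end{quote}

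\section{Introduction}

Consider a quantum particle coupled linearly to a Bose field. Integrating out the field in the Feynman--Kac formula leaves a Brownian path that interacts with its own past. This gives the \emph{Polaron path measures}
\begin{equation}\label{eq:measure}
\dd\mathbb P_{\alpha,T}=\frac1{Z_{\alpha,2T}}\exp\Big(\alpha\iint_{-T<s<t<T}w(t-s,X_{s,t})\dd s\dd t\Big)\dd\cW .
\end{equation}
Here $X_{s,t}$ is the increment of a path in $\R^d$ between times $s$ and $t$, $\cW$ is the law of Brownian increments, $\alpha>0$ is the coupling constant, and the potential $w(t,x)$ is even in $x$. The Fröhlich polaron is the case $d=3$, $w(t,x)=e^{-t}/|x|$. The basic question is whether the measures converge as $T\to\infty$, and whether the limit scales diffusively to a Brownian motion. For the Fröhlich polaron and related models, the diffusion constant is the inverse effective mass \cite{DS20}.

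The first central limit theorems, by Betz and Spohn \cite{BS05} and Gubinelli \cite{Gu06}, concern regular potentials. Mukherjee \cite{Mu22} admitted either slower decay in time or certain singularities in space. Mukherjee and Varadhan \cite{MV20} discovered a renewal structure in the Fröhlich polaron measure. Betz and Polzer \cite{BP22} extended it to general positive $w$, and showed that the infinite volume limit exists under the growth condition
\begin{equation}\label{eq:GC}\tag{GC}
\limsup_{T\to\infty}Z_{\alpha,2T}/Z_{\alpha,T}^2<\infty .
\end{equation}
Their functional central limit theorem also requires $w(t,\cdot)$ to be quasiconcave, so that the Gaussian correlation inequality applies. In \cite[Section 2]{BP22} they state their belief that this hypothesis is superfluous.

We show that it is not, and we determine which growth condition is needed in its absence. Condition \eqref{eq:GC} says that $Z_{\alpha,n}=e^{\psi n}(p+r_n)$ with $p>0$ and $r_n\to0$. For stable potentials, this implies $X_{0,t}=o(t)$, and no better bound holds in general. If the partial sums of $(r_n)$ are bounded, the functional central limit theorem holds whatever the shape of $w$. If they may grow, however slowly, it can fail.

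Section \ref{sec:results} contains the precise statements and a comparison with earlier work, and Section \ref{sec:outline} describes the ideas. Section \ref{sec:renewal} sets up the renewal structure and proves the main limit theorem. Section \ref{sec:signed} deals with potentials of either sign. The counterexamples are constructed in Sections \ref{sec:bounded} and \ref{sec:convex}.

\section{Results}\label{sec:results}

The assumptions of \cite{BP22} are the following.\\[2mm]
(A1): $w:[0,\infty)\times\R^d\to(0,\infty]$ is measurable and even in $x$.\\[1mm]
(A2): $Z_{\alpha,T}$ is finite for every $T$.\\[1mm]
(A3): \eqref{eq:GC} holds.\\[2mm]
By superadditivity, the free energy $\psi(\alpha)=\lim_T T^{-1}\log Z_{\alpha,T}$ exists and equals the supremum over $T$. We use two results from \cite[Theorems 2.2 and 3.2]{BP22}. Under (A1)--(A3), $\psi(\alpha)$ is finite and
\[
u_n\coloneqq Z_{\alpha,n}e^{-\psi(\alpha)n}\longrightarrow p>0 .
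\]
Under the same assumptions, $\mathbb P_{\alpha,T}$ converges to a measure $\mathbb P_{\alpha,\infty}$ locally in total variation, that is, in total variation on the increments in each bounded interval.

Write $X_t=X_{0,t}$. We say that \emph{the functional central limit theorem (FCLT) holds} if there is a positive definite matrix $\Sigma$ such that the law of $(n^{-1/2}X_{nt})_{t\in\R}$ under $\mathbb P_{\alpha,\infty}$ converges weakly to the law of $\sqrt\Sigma X$ under $\cW$. Our two additional assumptions involve only partition functions. The first is a stability condition and the second strengthens \eqref{eq:GC}.\\[2mm]
(B1): $\psi(\alpha')<\infty$ for some $\alpha'>\alpha$.\\[1mm]
(B2): The sequence $\Delta_N\coloneqq\sum_{n=0}^{N-1}(u_n-p)$ is bounded.

\begin{thrm}[Functional central limit theorem]\label{thm:fclt}
Assume (A1)--(A3) and (B1). Then $X_t/t\to0$ almost surely under $\mathbb P_{\alpha,\infty}$. If (B2) holds as well, then the FCLT holds.
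\end{thrm}

In quantum models, $Z_{\alpha,T}=\int e^{-Tx}\mu(\mathrm dx)$ for a spectral measure $\mu$ whose support has a minimum $E$. Then (A3) means that $\mu(\{E\})>0$, and (B2) means that $\int_{(E,\infty)}(x-E)^{-1}\mu(\mathrm dx)<\infty$. This is much weaker than a spectral gap.

The next theorem gives a condition on $w$ itself. It requires neither positivity nor (A2), (A3).

\begin{thrm}[Potentials of either sign]\label{thm:signed}
Let $w$ be measurable and even in $x$, and suppose that
\[
|w(t,x)|\le f(t)+g(t)|x|^{-\gamma},\qquad \int_0^\infty(1+t)\big(f(t)+g(t)\big)\dd t<\infty,
\]
where $0<\gamma<\min(2,d)$, the functions $f,g:[0,\infty)\to[0,\infty)$ are measurable, and $g$ is nonincreasing. Then for every $\alpha>0$ the measures $\mathbb P_{\alpha,T}$ converge locally in total variation, and the FCLT holds.
\end{thrm}

In the two remaining theorems $d\ge1$ is arbitrary, $\alpha=1$, and probabilities refer to $\mathbb P_{1,\infty}$.

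\begin{thrm}[(A1)--(A3) do not suffice]\label{thm:bounded}
Let $f:[0,\infty)\to(0,1]$ be measurable with $\int_0^\infty tf(t)\dd t=\infty$. There is a rotationally symmetric potential with $0<w(t,x)\le f(t)$ that satisfies (A1)--(A3) and (B1), and for which
\begin{equation}\label{eq:super}
|X_t|/\sqrt t\to\infty\quad\text{in probability as }t\to\infty .
\end{equation}
\end{thrm}

Hence, for measurable $f:[0,\infty)\to(0,1]$, the assumptions (A1)--(A3) imply the FCLT for all $w\le f$ \emph{if and only if} $\int_0^\infty tf(t)\dd t<\infty$.

\begin{thrm}[Optimality of Theorem \ref{thm:fclt}]\label{thm:optimal}
Let $\kappa:\mathbb N\to[1,\infty)$ and $b:[0,\infty)\to(0,\infty)$ be nondecreasing, with $\kappa(N)\to\infty$ and $b(t)=o(t)$. Each of the following occurs for some potential that satisfies (A1)--(A3), is convex in $x$, and obeys $w(t,x)\le1+|x|$.\\[1mm]
a) (B1) holds, $\Delta_N=O(\kappa(N))$, and \eqref{eq:super} holds.\\[1mm]
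b) (B2) and \eqref{eq:super} hold.\\[1mm]
c) (B1) holds, $\limsup_{t\to\infty}|X_t|/b(t)=\infty$ almost surely, and there is no $\beta<1$ for which $(X_t/t^\beta)_{t\ge1}$ is tight.
\end{thrm}

Thus the bound in (B2) cannot be relaxed, (B1) cannot be dropped, and the law of large numbers in Theorem \ref{thm:fclt} admits no rate.

We now compare these results with the literature. Theorem \ref{thm:signed} contains both explicit classes of potentials in \cite[Proposition 2.4 a), c)]{BP22}. For the first class it removes quasiconcavity, and for the second it removes the restriction to small $\alpha$. It covers the Fröhlich polaron without spectral input. It also covers the anti-polaron $w(t,x)=-e^{-t}/|x|$, which \cite{BP22} names as beyond the reach of its method.

Mukherjee \cite{Mu22} proves a central limit theorem for $X_t$ with radially symmetric $w$. He assumes either $|w|\le C(1+t)^{-2-\eps}$, or compact support in time together with certain singularities in space. Apart from his one-dimensional delta potential, these cases fall under Theorem \ref{thm:signed}. Theorem \ref{thm:bounded} confirms his expectation that the exponent $2$ is sharp. More recent work on the mean square displacement, such as \cite{BSS23,Po26}, concerns attractive potentials.

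Superdiffusivity has been proved for lattice walks with sufficiently strong long-range self-repulsion by Procacci, Sanchis and Scoppola \cite{PSS08} and by Schmidt and Sellke \cite{SS26}. These papers do not consider \eqref{eq:GC}. The difficulty in Theorems \ref{thm:bounded} and \ref{thm:optimal} is to produce superdiffusivity while the path still regenerates at a positive rate.

Two limitations should be stated. For quasiconcave potentials the theorem of \cite{BP22} needs only (A1)--(A3), so Theorem \ref{thm:fclt} does not contain it. By Theorem \ref{thm:bounded}, those assumptions cannot suffice without some condition on the shape of $w$. Also, our counterexamples are tuned to one coupling constant, and we do not claim that they come from quantum Hamiltonians.

\section{Outline of the proof}\label{sec:outline}

We expand the exponential in \eqref{eq:measure} into a Poisson system of bonds, and split the path at the integer times that no bond covers. This is a discrete version of the renewal structure of \cite{MV20,BP22}. Under (A3), the path becomes a concatenation of independent \emph{cycles} with a common law $\bQ$. Let $\tau$ be the duration of a cycle and $Y$ its displacement. Then (A3) gives $\bQ[\tau]<\infty$, and (B2) is equivalent to $\bQ[\tau^2]<\infty$. Condition (B1) bounds the speed of the path during a cycle, and Theorem \ref{thm:fclt} follows quickly. In Theorem \ref{thm:signed} the second moment of $\tau$ may be infinite. There we bound the displacement by a recursion over dyadic scales.

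For the counterexamples we add interactions one at a time on widely separated scales, in the spirit of \cite{BK93}. Each step must increase $\bQ[|Y|^2]$ far more than it increases the relevant moment of $\tau$. For Theorem \ref{thm:bounded} we reward increments with $|X_{s,t}|^2>K(t-s)$. The ratio of the two increases is then at least of order $K$, and we let $K$ grow slowly.

For Theorem \ref{thm:optimal} we reward ballistic motion. We tune the reward to the point where long ballistic cycles begin to appear, much as at a first order transition in the models of Fisher and Felderhof \cite{FF70}. The main problem is that the path could reverse its direction many times within one cycle, leaving $Y$ small. We exclude this by the FKG inequality, which is available for convex potentials, using Newman's comparison of variances \cite{Ne80}.

\section{The renewal structure and the proof of Theorem \ref{thm:fclt}}\label{sec:renewal}

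The \emph{blocks} $\omega_j=(X_{j-1,j-1+t})_{0\le t\le1}$, $j\in\mathbb Z$, are iid under $\cW$. An \emph{interaction} is a family of measurable, almost surely finite functions $\Phi_{ij}=\Phi_{j-i}(\omega_i,\dots,\omega_j)$, $i\le j$, that are invariant under $X\mapsto-X$ and nonnegative for $i<j$. The main example, for $w\ge0$, is
\begin{equation}\label{eq:W}
W_{ij}=\alpha\int_{i-1}^i\int_{j-1}^j\1_{\{s<t\}}\,w(t-s,X_{s,t})\dd t\dd s .
\end{equation}
Put $H_n=\sum_{1\le i\le j\le n}\Phi_{ij}$ and $Z_n=\EW[e^{H_n}]$. This sequence is supermultiplicative, so $\psi=\lim n^{-1}\log Z_n=\sup n^{-1}\log Z_n$. We assume $\psi<\infty$. Then $u_n=Z_ne^{-\psi n}$ lies in $(0,1]$, and $u_n^{1/n}\to1$.

We define a probability measure $\bP_n$ as follows. The path on $[0,n]$ has density $e^{H_n}/Z_n$. Given the path, the pairs $1\le i<j\le n$ carry independent Poisson numbers $k_{ij}$ of \emph{bonds}, with means $\Phi_{ij}$. A bond between $i$ and $j$ \emph{covers} the integers $m$ with $i\le m<j$. An integer that is not covered is a \emph{cut}. Given the path, $m$ is a cut with probability $e^{-I_m}$, where
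\[
I_m=\sum_{1\le i\le m<j\le n}\Phi_{ij}.
\]

With respect to $\cW$ and counting measure, $Z_n\bP_n$ has density
\[
\prod_je^{\Phi_{jj}}\prod_{i<j}\frac{\Phi_{ij}^{k_{ij}}}{k_{ij}!},
\]
and this weight factorises at every cut. A \emph{cycle} is a configuration of path and bonds on an interval $[0,\tau]$, $\tau\in\mathbb N$, with no cut in $(0,\tau)$. For a cycle we set $Y=X_\tau$ and $M=X_\tau^*$, where $X_n^*=\sup_{0\le t\le n}|X_t|$. Let $\bQ$ be the measure on cycles whose density is $e^{-\psi\tau}$ times the above weight. We write $\bQ[F]$ for integrals and $\bQ[F;A]=\bQ[F\1_A]$. The measure $\bQ$ is invariant under $X\mapsto -X$, and the factorisation reads
\begin{equation}\label{eq:factor}
u_n\bP_n=\sum_{k\ge1}\bQ^{\otimes k}\big(\,\cdot\,\cap\{\tau_1+\dots+\tau_k=n\}\big).
\end{equation}
In particular, under $\bP_n$ a cycle starting at $a$ has the sub-probability law
\begin{equation}\label{eq:onecycle}
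\1_{\{\tau\le n-a\}}\,\frac{u_a\,u_{n-a-\tau}}{u_n}\dd\bQ .
\end{equation}

By \eqref{eq:factor}, $\sum_{n\ge0}u_nz^n=\sum_{k\ge0}\bQ[z^\tau]^k$. This is finite for $0<z<1$, so $\bQ$ has mass at most one. Since $\bQ(\tau=1)>0$, the renewal theorem gives $u_n\to p$. Here $p=1/\bQ[\tau]$ if $\bQ$ is a probability measure with $\bQ[\tau]<\infty$, and $p=0$ otherwise.

Suppose $p>0$, so that $u_*=\inf_nu_n>0$. Let $\bP$ be the law of iid cycles concatenated from time $0$. Then $\bP_n$ is $\bP$ conditioned on a cut at $n$. Let $\bP_\st$ be the two-sided stationary version of $\bP$. Under $\bP_\st$, each integer is a cut with probability $p$, and the cycle containing $[0,1]$ has law $p\tau\dd\bQ$.

\begin{lemma}\label{lem:renewal}
a) If there is $\varrho>0$ such that the expected number of cycles under $\bP_n$ is at least $\varrho n$ for all large $n$, then $p>0$.\\[1mm]
b) If $p>0$, the translate $\bP_{[a,b]}$ of $\bP_{b-a}$ to $[a,b]$ converges to $\bP_\st$ locally in total variation as the integers $a\to-\infty$ and $b\to\infty$.\\[1mm]
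c) If $p>0$, then $pu_n\ge2p-1$ and $0\le\Delta_N\le\bQ[\tau(\tau\wedge N)]$. Moreover, $(\Delta_N)$ is bounded if and only if $\bQ[\tau^2]<\infty$.
\end{lemma}

\begin{proof}
a) There are at most $n$ cycles, so with probability at least $\varrho/2$ there are at least $k=\lceil\varrho n/2\rceil$. By \eqref{eq:factor} and $u_m\le1$, for $\lambda>0$,
\[
\varrho u_n/2\le\bQ^{\otimes k}(\tau_1+\dots+\tau_k\le n)\le e^{\lambda n}\bQ[e^{-\lambda\tau}]^k .
\]
If $p=0$, then $\lambda^{-1}\log\bQ[e^{-\lambda\tau}]\to-\infty$ as $\lambda\downarrow0$. Then $u_n$ decays exponentially, which contradicts $u_n^{1/n}\to1$.

b) The cycles meeting a given bounded interval form a string from some cut $a'$ to some cut $b'$. Its density with respect to the product of copies of $\bQ$ is $u_{a'-a}u_{b-b'}/u_{b-a}$. This tends to $p$, the density under $\bP_\st$. Apply Scheffé's lemma.

c) Under $\bP_\st$, both $0$ and $n$ are cuts with probability $pu_n$, which gives the first claim. The first nonnegative cut $D$ satisfies $\bP_\st(D=k)=p\,\bQ(\tau>k)$. Counting the cuts in $[0,N)$ gives $pN=\bE_\st[\sum_{0\le n<N-D}u_n]$. Hence
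\[
u_*\,\bE_\st[D\wedge N]\le\Delta_N\le\bE_\st[D\wedge N]=p\,\bQ\Big[\sum_{0\le k<\tau}k\wedge N\Big],
\]
and the other claims follow.
\end{proof}

By part b), under (A1)--(A3) the law of the path under $\bP_\st$ is $\mathbb P_{\alpha,\infty}$. Part b) also shows that under $\bP_\st$, given the path, the bond numbers are still independent Poisson variables with means $\Phi_{ij}$. The next lemma collects standard facts about regenerative processes; compare \cite{GW93}.

\begin{lemma}\label{lem:clt}
Let $p>0$.\\[1mm]
a) If $\bQ[M]<\infty$, then $X_t/t\to0$ almost surely under $\bP_\st$. If $\bQ[M^2]<\infty$, then $\bP_\st$ satisfies the FCLT with $\Sigma=p\,\bQ[YY^T]$.\\[1mm]
b) If $\bQ[|Y|^2]=\infty$, then \eqref{eq:super} holds under $\bP_\st$.\\[1mm]
c) Let $G$ be a real function of a cycle with $\bQ[G]=0$ and $\bQ[G^2]<\infty$. Then its sum over all cycles under $\bP_n$ satisfies $\liminf_n n^{-1}\Var_n(\sum_iG_i)\ge p\,\bQ[G^2]$.
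\end{lemma}

\begin{proof}
a) The $Y_i$ are iid and centred, and $(\tau_1+\dots+\tau_k)/k\to1/p$. If $\bQ[M^r]<\infty$, then $\max_{i\le k}M_i=o(k^{1/r})$ almost surely. The claims follow from the strong law of large numbers, and from Donsker's theorem on both half-lines. On $\{\tau=1\}$ the measure $\bQ$ is equivalent to Wiener measure, so $\Sigma$ is positive definite.

b) Consider a coordinate of $Y$ with infinite second moment, and denote it again by $Y$. Condition on all cycles up to their signs, which are then independent and uniform. Let $S_t$ be the sum of the $Y_i$ over the cycles inside $[0,t]$ with $|Y_i|\le R$. Conditionally, $S_t$ is independent of the rest of the displacement. By Lindeberg's theorem, $S_t/\sqrt t$ is almost surely conditionally asymptotically normal with variance $\sigma_R^2=p\,\bQ[Y^2;|Y|\le R]$. Therefore $\limsup_t\bP_\st(|X_t|\le K\sqrt t)\le K/\sigma_R$ for every $K$. Let $R\to\infty$.

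c) Fix $l$, and let $\sigma$ be the first cut in $[n-l,\infty)$. For the cycles before $\sigma$, the density of $\bP_n$ with respect to $\bP$ is $\1_{\{\sigma\le n\}}u_{n-\sigma}/u_n$. The overshoot $\sigma-(n-l)$ is tight under $\bP$. So the density tends to $1$ in $L^1(\bP)$ when first $n\to\infty$ and then $l\to\infty$. The remaining cycles have law $\bP_{n-\sigma}$ with $n-\sigma\le l$, so their contribution is tight for fixed $l$. By Anscombe's theorem, $n^{-1/2}\sum_iG_i$ is asymptotically normal under $\bP_n$ with variance $p\,\bQ[G^2]$. The variance is lower semicontinuous under weak convergence.
\end{proof}

\begin{lemma}\label{lem:speed}
Suppose that $|\psi|\le B$ and $\EW[e^{rH_n}]\le e^{Bn}$ for all $n$, with some $r>1$. Then there is $V=V(r,B,d)\ge1$ such that
\[
\bQ\big[e^{M/2};\,\tau=n,\ M>Vn\big]\le2e^{-n/2}\qquad\text{for all }n .
\]
\end{lemma}

\begin{proof}
We have $\cW(X_n^*>y)\le2d\,e^{-y^2/(2dn)}$. By Hölder's inequality,
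\[
\bQ(\tau=n,\,M>y)\le e^{-\psi n}\EW[e^{H_n};X_n^*>y]\le e^{2Bn}\,\cW(X_n^*>y)^{1-1/r}.
\]
If $V$ is large, this is at most $e^{-y}$ for all $y\ge Vn$. Integration over $y$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fclt}]
By (B1), Lemma \ref{lem:speed} applies with $r=\alpha'/\alpha$. Thus $\bQ[M^k]\le V^k\bQ[\tau^k]+C$ for $k=1,2$. By (A3), $\bQ[\tau]<\infty$. Under (B2), Lemma \ref{lem:renewal} c) gives $\bQ[\tau^2]<\infty$. Both claims now follow from Lemma \ref{lem:clt} a).
\end{proof}

\section{Proof of Theorem \ref{thm:signed}}\label{sec:signed}

We make the interaction between different blocks nonnegative by adding multiples of
\[
K_j=1+\sup_{y\in\R^d}\int_0^1|\omega_j(t)-y|^{-\gamma}\dd t .
\]
Estimates related to the following one are used in \cite{Mu22}.

\begin{lemma}\label{lem:K}
$\EW[e^{\lambda K_1}]<\infty$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
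Let $\ell_r$ be the supremum, over all open balls of radius $r$, of the time that $\omega_1$ spends in the ball. Then $K_1\le2+\sum_{k\ge0}2^{(k+1)\gamma}\ell_{2^{-k}}$. Fix $\beta$ with $\gamma<\beta<\min(2,d)$. For $n\ge2$,
\[
\ell_r^n\le n!\int_{0<t_1<\dots<t_n<1}\prod_{i=2}^n\Big(\frac{2r}{|X_{t_{i-1},t_i}|}\Big)^\beta\dd t_1\cdots\dd t_n .
\]
Take expectations and insert the factor $e^{n-n(t_n-t_1)}\ge1$. This gives
\[
\EW[\ell_r^n]\le n!\,e^n\Big(Cr^\beta\int_0^\infty s^{-\beta/2}e^{-ns}\dd s\Big)^{n-1}.
\]
Hence $\|\ell_r\|_n\le Cn^{\beta/2}r^{\beta(1-1/n)}$, and so $\|K_1\|_n\le Cn^{\beta/2}$ for large $n$. Since $\beta<2$, the claim follows.
\end{proof}

Set $c_l=\alpha\big(g((l-1)_+)+\int_{(l-1)_+}^{l+1}f\big)$ for $l\ge0$. Then $\sum_l(1+l)c_l<\infty$, and the integral \eqref{eq:W} with $|w|$ in place of $w$ is at most $c_{j-i}K_j$. We apply Section \ref{sec:renewal} to the interaction
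\[
\Phi_{ij}=W_{ij}+c_{j-i}K_j\quad(i<j),\qquad\Phi_{jj}=W_{jj}-K_j\sum_{l\ge1}c_l .
\]
For $1\le j\le n$ it satisfies
\begin{equation}\label{eq:Phi}
|\Phi_{jj}|+\sum_{1\le i<j}(j-i)\Phi_{ij}\le C_0K_j,\qquad\sum_{1\le i<j}(j-i)^2\Phi_{ij}\le n\eps_nK_j,
\end{equation}
where $\eps_n=\frac2n\sum_l(l\wedge n)^2c_l$. By dominated convergence, $\eps_n\to0$. Also $\sum_k\eps_{2^k}<\infty$, because $\sum_k2^{-k}(l\wedge2^k)^2\le4l$. By Lemma \ref{lem:K}, $\psi$ is finite and Lemma \ref{lem:speed} applies.

The next lemma uses only \eqref{eq:Phi} and the nonnegativity of $\Phi_{ij}$ for $i<j$. It does not need translation invariance.

\begin{lemma}\label{lem:cuts}
There are constants $A,C,\varrho>0$ with the following properties. The event $\mathcal G_n=\{K_1+\dots+K_n\le An\}$ satisfies $\bE_n[1+(X_n^*)^2;\mathcal G_n^c]\le e^{-n}$. If $J\subset\{1,\dots,n-1\}$ and $|J|\ge n/8$, then on $\mathcal G_n$ the number $S_J$ of cuts in $J$ satisfies
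\[
\bE_n[S_J\mid X]\ge\varrho n,\qquad\bP_n(S_J=0\mid X)\le C\eps_n .
\]
\end{lemma}

\begin{proof}
We have $|H_n|\le C_0\sum_jK_j$, and $Z_n\ge e^{-Cn}$ by Jensen's inequality. The first expectation is therefore at most
\[
e^{(C-A)n}\,\EW\big[(1+(X_n^*)^2)\,e^{(C_0+1)\sum_jK_j}\big].
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:K}, this is at most $e^{-n}$ if $A$ is large.

On $\mathcal G_n$ we have $\sum_mI_m\le C_0An$. By convexity, $\bE_n[S_J\mid X]=\sum_{m\in J}e^{-I_m}\ge|J|e^{-8C_0A}$. Given the path, $S_J$ is a function of the independent indicators $\1_{\{k_{ij}\ge1\}}$. Each has variance at most $\Phi_{ij}$, and changing it changes $S_J$ by at most $j-i$. The Efron--Stein inequality gives
\[
\Var(S_J\mid X)\le\sum_{i<j}(j-i)^2\Phi_{ij}\le An^2\eps_n .
\]
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Lemmas \ref{lem:cuts} and \ref{lem:renewal} a) give $p>0$. We first show that $s_k=\bQ[M^2;\tau\le2^k]$ is bounded.

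Let $k\ge2$, $\ell=2^{k-2}$, $n=8\ell$ and $J=\{\ell,\dots,2\ell\}$. At most one cycle with $2\ell<\tau\le4\ell$ starts in $\{0,\dots,\ell-1\}$. If there is one, then $S_J=0$, and this cycle has $M\le2X_n^*$. By \eqref{eq:onecycle} and Lemma \ref{lem:cuts},
\[
\ell u_*^2(s_k-s_{k-1})\le4\,\bE_n[(X_n^*)^2;S_J=0]\le C\eps_n\bE_n[(X_n^*)^2]+4e^{-n}.
\]
Under $\bP$, on the event that $n$ is a cut,
\[
X_n^*\le\max_{l\le n}\Big|\sum_{i\le l}Y_i\1_{\{\tau_i\le n\}}\Big|+\max_{i\le n}M_i\1_{\{\tau_i\le n\}} .
\]
The summands are iid and centred, so Doob's inequality gives $\bE_n[(X_n^*)^2]\le10ns_{k+1}/u_*$. Since $s_{k+1}\ge s_0>0$, we obtain $s_k-s_{k-1}\le\eta_ks_{k+1}$ with $\sum_k\eta_k<\infty$. In terms of $r_k=s_k/s_{k-1}\ge1$, this reads
\[
1-1/r_k\le\eta_kr_{k+1}.
\]
For large $k$ we have $\eta_k\le1/20$. Then $r_k\ge2$ would force $r_j\ge10$ for all $j>k$. That is impossible, because $s_k\le C4^k$ by Lemma \ref{lem:speed}. So eventually $r_k<2$, and therefore $1-1/r_k\le2\eta_k$. Thus $\prod_kr_k<\infty$, which means $\bQ[M^2]<\infty$. By Lemma \ref{lem:clt} a), $\bP_\st$ satisfies the FCLT.

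It remains to show that $\mathbb P_{\alpha,T}$ converges to the law of the path under $\bP_\st$. Let $N=\lceil T\rceil$ and $i_0=1-N$. For $i_0\le i\le j\le N$, let $W^T_{ij}$ be the integral \eqref{eq:W} restricted to $s,t\in[-T,T]$. For $i>i_0$, define $\Phi^T_{ij}$ like $\Phi_{ij}$, with $W^T$ in place of $W$. For $i=i_0$, put
\[
\Phi^T_{i_0i_0}=W^T_{i_0i_0},\qquad\Phi^T_{i_0j}=W^T_{i_0j}+K_j\sum_{l\ge j-i_0}c_l\quad(j>i_0).
\]
The added terms cancel in the sum, so $\sum_{i\le j}\Phi^T_{ij}$ is exactly the exponent in \eqref{eq:measure}. After a shift of indices, $\Phi^T$ satisfies \eqref{eq:Phi} with $n=2N$. It is nonnegative off the diagonal, and it agrees with $\Phi$ unless $i=i_0$ or $j=N$.

Add bonds to $\mathbb P_{\alpha,T}$ according to $\Phi^T$. Let $a$ and $b$ be the smallest and largest cut in $(-N,N)$. By Lemma \ref{lem:cuts}, with probability tending to one they exist and satisfy $a\le-N/2$ and $b\ge N/2$. Given $a$ and $b$, the configuration on $[a,b]$ has law $\bP_{[a,b]}$. Lemma \ref{lem:renewal} b) now gives the convergence.
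\end{proof}

\section{Perturbations on large scales and the proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

From now on $\alpha=1$ and $\Phi_{ij}=W_{ij}$. Let $\cC$ be the class of measurable potentials that are even in $x$ and satisfy $0\le w(t,x)\le C(1+|x|)\1_{[1,R]}(t)$ for some $C$ and some integer $R$. For $w\in\cC$ we have $W_{jj}=0$, so cycles of length one are Brownian. Each bond covers at most $R$ integers. For some $B$,
\begin{equation}\label{eq:B}
H_n\le B\sum_{j=1}^nO_j\quad\text{for all }n,\qquad O_j\coloneqq1+\sup_{s,t\in[j-1,j]}|X_{s,t}| .
\end{equation}
The $O_j$ have all exponential moments under $\cW$. So $\EW[e^{2H_n}]\le e^{Cn}$ and Lemma \ref{lem:speed} applies, with constants depending only on $B$ and $d$.

Quantities belonging to a second potential $w'\ge w$ will carry a prime. Given a path on $[0,n]$, we call $m\in\{1,\dots,n-1\}$ \emph{marked} if $I'_m>I_m$.

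\begin{lemma}\label{lem:tail}
Let $w\le w'$ belong to $\cC$. Suppose that $w$ vanishes for $t>R$ and that $H'_n$ satisfies \eqref{eq:B}. Then there are $C,c>0$, depending only on $B,R,d$, such that
\[
\bQ'(\tau=n,\text{ at most $n/2$ integers are marked})\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
On $\{\tau=n\}$, the measure $\bQ'$ is at most $\bP'_n$ restricted to configurations without a cut in $(0,n)$. For large $A$,
\[
\bP'_n(H_n'>An)\le e^{-An}\EW[e^{2H'_n}]\le e^{-n}.
\]
If $H'_n\le An$, then $\sum_mI_m\le RAn$, so at most $n/4$ integers have $I_m>4RA$. If also at most $n/2$ are marked, then at least $n/4-1$ integers satisfy $I'_m=I_m\le4RA$. A fraction $1/R$ of them can be chosen at mutual distance at least $R$. No bond can cover two of the chosen integers. Given the path, they are therefore cuts independently, each with probability at least $e^{-4RA}$.
\end{proof}

Taking $w'=w$ shows that $\tau$ has an exponential moment for every $w\in\cC$. By Lemma \ref{lem:speed}, so does $M$. Moreover, $\bQ$ is a probability measure. Otherwise $\bQ[z^\tau]<1$ for some $z>1$, and $u_n$ would decay exponentially. Hence $p>0$.

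A \emph{perturbation of $w\in\cC$ on scale $L$}, for an integer $L\ge2$, is a potential $w'=w+\theta h$, where $\theta\ge0$ and $h\in\cC$ vanishes for $t<L$. We split the bonds of $w'$ into two conditionally independent families. The \emph{old} bonds are those of $w$. The \emph{new} bonds form a Poisson process of intervals $(s,t)$ with intensity $\theta h(t-s,X_{s,t})\dd s\dd t$, and each covers the integers it contains.

Let $\nu$ be the number of new bonds in a cycle, and $\nu_n$ their total number under $\bP'_n$. Let $\bN$ be the restriction of $\bQ'$ to $\{\nu\ge1\}$. It is supported on $\{\tau>L\}$. With $\delta=\psi'-\psi\ge0$,
\begin{equation}\label{eq:N}
\bQ'=e^{-\delta\tau}\bQ+\bN,\qquad1-e^{-\delta}\le\bN[1]\le\bN[\tau]/L .
\end{equation}
The lower bound on $\bN[1]$ follows by comparing total masses.

All moments of $\tau$ and $\nu$ under $\bN$ are finite, vanish at $\theta=0$, and are continuous in $\theta$. Indeed, $\psi'$ is finite, convex and nondecreasing in $\theta\ge0$, hence continuous. So the contribution of each set $\{\tau=n\}$ is continuous. The sum over $n$ converges locally uniformly by the Cauchy--Schwarz inequality. Here we use Lemma \ref{lem:tail} for the pair $(w',w')$, and the bound $\bE'_n[\nu_n^k]\le C_kn^k$, which follows from $\bE'_n[2^{\nu_n}]\le\EW[e^{2H'_n}]\le e^{Cn}$.

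\begin{lemma}\label{lem:limit}
Let $w_0=0$, and let $w_k$ be a perturbation of $w_{k-1}$ on scale $L_k$, where $L_1<L_2<\cdots$. Suppose that the corresponding measures $\bN_k$ satisfy $\sum_k\bN_k[\tau]\le1/3$. Then $w_\infty=\sup_kw_k$ satisfies (A2) and (A3), and $p_\infty>0$. For nonnegative measurable $\phi,\chi$ and all $k$,
\[
\bQ_\infty[\phi(\tau)]\le\phi(1)+\sum_j\bN_j[\phi(\tau)],\qquad
\bQ_\infty[\chi(Y)]\ge e^{-1}\bQ_k[\chi(Y);\tau\le L_{k+1}].
\]
\end{lemma}

\begin{proof}
By monotone convergence and the formula $\psi=\sup_n n^{-1}\log Z_n$, we have $\psi_k\uparrow\psi_\infty$. By \eqref{eq:N}, $\psi_k-\psi_{k-1}\le2\bN_k[\tau]/L_k$. Thus $\psi_\infty-\psi_k\le1/L_{k+1}$.

Also by \eqref{eq:N}, $\bQ_k[\tau]\le4/3$, so $p_k\ge3/4$. Lemma \ref{lem:renewal} c) gives $u_n\ge1/2$ for each $w_k$, and hence for $w_\infty$. Since $Z_{1,T}$ is nondecreasing in $T$, (A2) and (A3) follow.

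The weights of cycles increase with the potential and converge to those of $w_\infty$. The first inequality therefore follows from \eqref{eq:N} and Fatou's lemma. The second follows from $\bQ_\infty\ge e^{-(\psi_\infty-\psi_k)\tau}\bQ_k$.
\end{proof}

In each construction below, $L_{k+1}$ may be taken arbitrarily large once $w_k$ is fixed. By Lemma \ref{lem:limit}, we can therefore arrange that
\begin{equation}\label{eq:transfer}
\bQ_k[\chi(Y)]\to\infty\quad\Longrightarrow\quad\bQ_\infty[\chi(Y)]=\infty .
\end{equation}
To obtain the strict positivity in (A1), we finally add to $w_\infty$ a function $w_*(t)$ with $0<w_*(t)\le e^{-t}$. This leaves the path measures unchanged. It multiplies $u_n$ by $\exp(-\int_0^\infty(t\wedge n)w_*(t)\dd t)$, which is a positive constant plus $O(e^{-n})$. So (A2), (A3) and (B1) are unaffected, and $\Delta_N$ changes only by a constant factor and a bounded term.

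Now let $f$ be as in Theorem \ref{thm:bounded}. For $K\ge1$, let $q(K)$ be the probability that a standard normal variable exceeds $2\sqrt K$ in absolute value. Given $L$, choose $L'$ with $\int_L^{L'}tf(t)\dd t=1/20$, and put
\[
h(t,x)=f(t)\,\1_{[L,L']}(t)\,\1_{\{|x|^2>Kt\}} .
\]

\begin{prop}\label{prop:step1}
Let $w\in\cC$ be bounded. Let $0<\eps\le q(K)/200$ satisfy $\bQ[\tau]+\eps\le4/3$. Then for all large $L$ there is $\theta\in(0,1)$ with
\[
\bN[\tau]=\eps,\qquad\bQ'[|Y|^2]\ge\bQ[|Y|^2]+K\eps/4 .
\]
\end{prop}

\begin{proof}
We work under $\bP'_\st$. All error terms refer to $L\to\infty$ and are uniform in $\theta\le1$. Let $\mu$ be the expected number of new bonds covering $0$. Given the path, this number is Poisson with mean at most $1/20$. Let $\mathcal N$ be the event that the cycle containing $[0,1]$ has a new bond. Then
\[
p'\bN[\tau]=\bP'_\st(\mathcal N)\ge\mu/2 .
\]

\emph{Choice of $\theta$.} Suppose that $\bN[\tau]\le\eps$, so that $p'\ge3/4$. Each block is then a cycle with probability $p'u_1'\ge1/2$. An interval $[s,t]$ of length $r\ge16$ contains at most $r$ cycles of length one, and at least $(r-2)/2$ on average. So with probability at least $1/4$ it contains at least $r/4$ of them. Given the cuts, they are Brownian and independent of the other cycles. Shifting a centred Gaussian can only lower the probability of a symmetric interval. Hence $\bP'_\st(|X_{s,t}|^2>Kr)\ge q(K)/4$.

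It follows that $\mu\ge\theta q(K)/80$ and $\bN[\tau]\ge\theta q(K)/160$. For $\theta=1$ this contradicts $\bN[\tau]\le\eps$. By continuity, we can fix $\theta\in(0,1)$ with $\bN[\tau]=\eps$.

\emph{A lower bound on $\mu$.} Let $D=\lfloor L^{1/4}\rfloor$. Call an integer an \emph{old cut} if no old bond covers it. The potential $w$ is bounded and has finite range. So, given the path, a fixed interval of length $D-1$ contains no old cut with probability at most $Ce^{-cD}$.

The event $\mathcal N$ fails if both $[-D,0]$ and $[1,D]$ contain an old cut and no new bond meets $[-D,D]$. A new bond that meets $[-D,D]$ without covering $0$ has an endpoint there. The expected number of such bonds is at most $4D/L$. Thus
\begin{equation}\label{eq:mu}
p'\eps\le\mu+o(1).
\end{equation}

\emph{The gain in variance.} Call a new bond $(s,t)$ covering $0$ \emph{good} if each of the intervals $[s-D,s]$ and $[t,t+D]$ has the following properties:
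\begin{enumerate}
\item no other new bond meets it;
\item it contains an old cut;
\item the path oscillates by at most $\sqrt L/10$ on it.
\end{enumerate}
We count the good bonds with the Mecke formula. Given the path and the bond $(s,t)$, property (1) fails with probability at most $2\int_L^{L'}(r+D)f(r)\dd r=1/10+o(1)$. Property (2) fails with probability $o(1)$.

For (3), note that $H'_n\le Cn$ uniformly in $L$. By Jensen's inequality,
\[
\bE'_n\Big[\sum_{j\le n}O_j\Big]\le\log\bE'_n\big[e^{\sum_{j\le n}O_j}\big]\le Cn .
\]
Lemma \ref{lem:renewal} b) and Fatou's lemma give $\bE'_\st[O_1]\le C$. By Markov's inequality and $h\le f\1_{[L,L']}$, the expected number of new bonds that cover $0$ and violate (3) is $O(D/\sqrt L)$. So the expected number of good bonds is at least $\frac9{10}\mu-o(1)$.

If two new bonds cover $0$, the one that starts later violates (1). Hence at most one bond is good. If $(s,t)$ is good, the cycle containing $[0,1]$ starts in $[s-D,s]$ and ends in $[t,t+D]$. For this cycle $|Y|\ge\frac45\sqrt{K(t-s)}$ and $\tau\le t-s+2D$. Thus $|Y|^2\ge K\tau/2$ for large $L$, and
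\[
p'\bN[|Y|^2]=\bE'_\st\big[|Y|^2/\tau;\mathcal N\big]\ge\tfrac K2\big(\tfrac9{10}\mu-o(1)\big).
\]
With \eqref{eq:mu}, this gives $\bN[|Y|^2]\ge\frac9{20}K\eps-o(1)$. By \eqref{eq:N} we have $\delta\to0$, so $\bQ[e^{-\delta\tau}|Y|^2]\to\bQ[|Y|^2]$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We have $q(K)\ge ce^{-3K}$ for $K\ge1$. Put
\[
K_k=1+\tfrac13\log k,\qquad\eps_k=\frac{c_1}{k\log^2(k+1)} .
\]
If $c_1$ is small, then $\eps_k\le q(K_k)/200$ and $\sum_k\eps_k\le1/3$. On the other hand, $\sum_kK_k\eps_k=\infty$.

Starting from $w_0=0$, apply Proposition \ref{prop:step1} repeatedly with these parameters and with $f/2$ in place of $f$. Choose $L_k\ge2^k$ and $L_{k+1}>L_k'$. Then $\bQ_k[|Y|^2]\to\infty$, and \eqref{eq:transfer} gives $\bQ_\infty[|Y|^2]=\infty$. By Lemmas \ref{lem:limit} and \ref{lem:clt} b), conditions (A2), (A3) and \eqref{eq:super} hold.

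The potential $w_\infty$ is rotationally symmetric and at most $f/2$. Also $\int\sup_xw_\infty\dd t\le\sum_k1/L_k<\infty$, which gives (B1). Finally we add $w_*=\min(f/2,e^{-t})$.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:convex}

It suffices to treat $d=1$. In higher dimensions we let $w$ depend on the first coordinate only, and the other coordinates are then independent Brownian motions.

Fix $v>0$ and a potential $w\in\cC$ that is convex in $x$. We consider the perturbations $w'=w+\theta h$ with
\[
h(t,x)=\1_{[L,L+1]}(t)\Big(\frac{|x|}{vL}-1\Big)_+,\qquad0\le\theta\le3v^2 .
\]
They are again convex in $x$. Write $H'_n=H_n+\theta U_n$. The intervals $(s,t)$ of length in $[L,L+1]$ that meet a given block form a set of area at most $L+2$. Hence
\begin{equation}\label{eq:U}
\theta U_n\le6v\sum_{j=1}^nO_j .
\end{equation}
So Lemmas \ref{lem:speed} and \ref{lem:tail} apply to $w'$ with constants that do not depend on $L$ or $\theta$.

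\begin{lemma}\label{lem:delta}
We have $\delta\ge\theta-2v^2$.
\end{lemma}

\begin{proof}
Let $\zeta_t=2vt$. By the Cameron--Martin formula and Jensen's inequality,
\[
\log(Z'_n/Z_n)\ge\bE_n\big[H_n(X+\zeta)-H_n(X)+\theta U_n(X+\zeta)-2vX_n\big]-2v^2n .
\]
The measure $\bP_n$ is symmetric, so $\bE_n[X_n]=0$. As $H_n$ is even and convex, we also have $\bE_n[H_n(X+\zeta)]\ge\bE_n[H_n(X)]$. Convexity of $U_n$ gives $\bE_n[U_n(X+\zeta)]\ge U_n(\zeta)\ge n-L-1$. Divide by $n$ and let $n\to\infty$.
\end{proof}

Next we show that a cycle with a new bond typically has a positive density of new bonds, uniformly in $L$.

\begin{lemma}\label{lem:density}
There are $\eta,C,c>0$, depending only on $w$ and $v$, such that for all large $L$, all $\theta\le3v^2$ and all $n$,
\[
\bN(\tau=n,\ \nu\le\eta n)\le Ce^{-cn}.
\]
If $v$ is large enough in terms of $w$, one can take $\eta=v^2/4000$.
\end{lemma}

\begin{proof}
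We may assume $n>L$. Let $\mathcal E_n$ be the event that more than $n/2$ integers are marked. Lemma \ref{lem:tail} takes care of its complement. Given the path, $2^{-\nu_n}$ has mean $e^{-\theta U_n/2}$. By the Cauchy--Schwarz inequality and $\psi'\ge\psi$,
\[
\bN[2^{-\nu};\tau=n,\mathcal E_n]\le e^{-\psi'n}\EW\big[e^{(H_n+H'_n)/2};\mathcal E_n\big]\le\big(u_n\bP_n(\mathcal E_n)\big)^{1/2}.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:En}
u_n\bP_n(\mathcal E_n)\le e^{-4\eta n}.
\end{equation}

The left hand side is at most $\bP(\mathcal E_n)$. Collect the cycles of $\bP$ into consecutive groups of $L+1$, with durations $D_1,D_2,\ldots\ge L+1$. Call a group \emph{bad} if the path oscillates by more than $vL/2$ on it. The variable $Y$ is centred and $M$ has an exponential moment. By Chernoff's bound, a group is bad with probability at most $e^{-c_1L}$ for large $L$. So for some small $\lambda>0$ and all large $L$,
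\[
\bE\big[\exp(\lambda D_1\1_{\{\text{group 1 is bad}\}})\big]\le1+\bQ[e^{2\lambda\tau}]^{(L+1)/2}e^{-c_1L/2}\le2 .
\]

A marked integer lies in an interval $(s,t)\subset[0,n]$ with $t-s\le L+1$ and $|X_{s,t}|>vL$. This interval meets at most two groups, and one of them is bad. In this way a bad group $j$ accounts for at most $3D_j$ marked integers. Only groups with $j\le2n/L$ meet $(0,n)$. On $\mathcal E_n$, the bad ones among them have total duration at least $n/6$. Hence, for large $L$,
\[
\bP(\mathcal E_n)\le2^{2n/L}e^{-\lambda n/6}\le e^{-\lambda n/7},
\]
which proves \eqref{eq:En}.

For the last claim, apply the same argument to $\cW$. Now $D_j=L+1$, and a group is bad with probability at most $2\exp(-v^2L^2/(32(L+1)))$. So $\lambda=v^2/40$ is admissible, and $\cW(\mathcal E_n)\le e^{-v^2n/280}$. It follows that
\[
u_n\bP_n(\mathcal E_n)\le\EW[e^{2H_n}]^{1/2}\,\cW(\mathcal E_n)^{1/2}\le e^{C_wn-v^2n/560},
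\]
where $C_w$ depends only on $w$. For large $v$ this is at most $e^{-v^2n/1000}$.
\end{proof}

We use the FKG inequality in the following form \cite{KR80}. If a probability density on $\R^k$ satisfies $\varphi(x\vee y)\varphi(x\wedge y)\ge\varphi(x)\varphi(y)$, then any two square integrable, coordinatewise nondecreasing functions have nonnegative covariance. It shows that fluctuations in the number of new bonds force fluctuations in the displacement.

\begin{lemma}\label{lem:fkg}
If $p'\ge3/4$, then $\bE'_n[\nu_n]\le2n\bN[\nu]$ and
\[
n^{-1}\Var'_n(\nu_n)\le72v^2\,\bQ'[Y^2;\tau\le n]+2\bN[\nu].
\]
\end{lemma}

\begin{proof}
In $H'_n$ and $U_n$, replace $X_{s,t}$ by $X_{\lfloor ks\rfloor/k,\lfloor kt\rfloor/k}$. Both become functions of the increments $\xi_i=X_{(i-1)/k,i/k}$, which are independent under $\cW$. A convex function of a sum of coordinates is supermodular. So the reweighted density of the $\xi_i$ satisfies the hypothesis of the FKG inequality.

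The variable $\xi_i$ enters $U_n$ only through pairs with $s<i/k\le t$, and these have area at most $L+1$. Thus $U_n$ is Lipschitz in $\xi_i$ with constant $(L+1)/(vL)\le2/v$. Both functions $\frac2vX_n\pm U_n$ are therefore nondecreasing, and their covariance is nonnegative. For fixed $n$ and $L$, all the exponents are bounded by $C(1+X_n^*)$. So we may let $k\to\infty$ by dominated convergence, and we obtain
\[
\Var'_n(U_n)\le4v^{-2}\,\bE'_n[X_n^2].
\]
Given the path, $\nu_n$ is Poisson with mean $\theta U_n$. Hence
\[
\Var'_n(\nu_n)=\theta^2\Var'_n(U_n)+\bE'_n[\nu_n]\le36v^2\,\bE'_n[X_n^2]+\bE'_n[\nu_n].
\]
The signs of the cycles are independent, so $\bE'_n[X_n^2]=\bE'_n[\sum_iY_i^2]$. By Lemma \ref{lem:renewal} c), all $u'_m$ lie in $[1/2,1]$. Both claims now follow by summing \eqref{eq:onecycle} over $a$.
\end{proof}

\begin{prop}\label{prop:step2}
Suppose that $\bQ[\tau]<4/3$, and let $\eta$ be as in Lemma \ref{lem:density}.\\[1mm]
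a) Let $A>0$. For all large $L$ there is $\theta\le3v^2$ with
\[
\bN[\tau^2]=A,\qquad\bQ'[Y^2]\ge\frac{\eta^2A}{100v^2}.
\]
b) For every sufficiently small $\eps>0$ there is $c>0$ such that, for all large $L$, some $\theta\le3v^2$ gives $\bN[\tau]\le2\eps$ and $\bN[|Y|]\ge c$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:density}, for $r=1,2$ and uniformly in $\theta$ as $L\to\infty$,
\begin{equation}\label{eq:nu}
\bN[\tau^r;\nu\le\eta\tau]=o(1),\qquad\bN[\nu^r]\ge\eta^r\bN[\tau^r]-o(1).
\end{equation}
At $\theta=3v^2$, Lemma \ref{lem:delta} and \eqref{eq:N} give $\bN[\tau]\ge(1-e^{-v^2})L$. By continuity, for large $L$ we can therefore give either $\bN[\tau^2]$ or $\bN[\nu]$ any prescribed positive value.

a) Choose $\theta$ with $\bN[\tau^2]=A$. Then $\bN[\tau]\le A/L$, so $p'\ge3/4$ for large $L$. Put $S=\bN[\nu^2]$. By \eqref{eq:nu}, $S\ge\eta^2A-o(1)$. Since $\bN[1]\le A/L^2$, we have $\bN[\nu]\le\sqrt{SA}/L$.

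The function $G=\nu-p'\bN[\nu]\tau$ satisfies $\bQ'[G]=0$ and
\[
\bQ'[G^2]^{1/2}\ge\bN[G^2]^{1/2}\ge\sqrt S-\bN[\nu]\sqrt A\ge(1-A/L)\sqrt S .
\]
Under $\bP'_n$, the sum $\sum_iG_i$ differs from $\nu_n$ by a constant. Let $n\to\infty$ in Lemma \ref{lem:fkg} and use Lemma \ref{lem:clt} c). This gives
\[
\tfrac34(1-A/L)^2S\le72v^2\,\bQ'[Y^2]+2\sqrt{SA}/L .
\]
As $S$ is bounded away from zero, we get $\bQ'[Y^2]\ge(1-o(1))S/(96v^2)$, and a) follows.

b) Let $\eps\le1/16$ satisfy $\bQ[\tau]+2\eps\le4/3$. Choose $\theta$ with $\bN[\nu]=\eta\eps$. By \eqref{eq:nu}, for large $L$ we have $\bN[\tau]\le2\eps$, and hence $p'\ge3/4$.

Let $\ell$ be a power of two, $n=8\ell$, and $\mathcal B_\ell=\{2\ell<\tau\le4\ell,\ \nu>\eta\tau\}$. At most one cycle in $\mathcal B_\ell$ starts in $\{0,\dots,\ell-1\}$. Such a cycle has $\nu>2\eta\ell$, while $\bE'_n[\nu_n]\le2n\eta\eps\le\eta\ell$. If it occurs, then $\nu_n-\bE'_n[\nu_n]\ge\nu/2$. By \eqref{eq:onecycle},
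\[
\Var'_n(\nu_n)\ge\frac\ell{16}\bN[\nu^2;\mathcal B_\ell]\ge\frac{\eta\ell^2}8\bN[\nu;\mathcal B_\ell].
\]
Combine this with Lemma \ref{lem:fkg}, the bound $\bQ'\le\bQ+\bN$, and $\bQ[Y^2]<\infty$. With $C$ independent of $L$ and $\ell$, we get
\[
\bN[\nu;\mathcal B_\ell]\le\frac C\ell\big(1+\bN[Y^2;\tau\le8\ell]\big).
\]
Sum over all powers of two with $4\ell>L$. By \eqref{eq:nu},
\[
\eta\eps-o(1)\le8C/L+16C\,\bN[Y^2/\tau].
\]
By Lemma \ref{lem:speed}, $\bN[Y^2/\tau]\le V\bN[|Y|]+o(1)$, with $V$ independent of $L$. This proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
In each case we start from $w_0=0$ and apply Proposition \ref{prop:step2} repeatedly. We will have $\bN_k[\tau]\le4^{-k}$. So $\bQ_k[\tau]<4/3$ at every step, and Lemma \ref{lem:limit} applies. We take $L_k\ge3v_k$ and $L_{k+1}>L_k+1$. Then $w_\infty$ is convex in $x$ and at most $|x|$. At the end we add $w_*(t)=e^{-t}$.

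In a) and c) we use $v_k=2^{-k}$. By \eqref{eq:U}, the limit then satisfies $H_n\le6\sum_{j\le n}O_j$. So its free energy is finite for every coupling constant, and (B1) holds.

a) Let $\phi(n)=\sup_Nn(n\wedge N)/\kappa(N)$. Since $\kappa$ increases to infinity, $\phi(n)=o(n^2)$. At step $k$, choose $A$ so large that Proposition \ref{prop:step2} a) gives $\bQ_k[Y^2]\ge k$. Then choose $L_k$ so large that
\[
\bN_k[\tau+\phi(\tau)]\le A\sup_{n>L_k}\frac{n+\phi(n)}{n^2}\le4^{-k}.
\]
By Lemma \ref{lem:limit} and \eqref{eq:transfer}, $\bQ_\infty[\phi(\tau)]<\infty$ and $\bQ_\infty[Y^2]=\infty$. Lemma \ref{lem:renewal} c) gives $\Delta_N\le\kappa(N)\bQ_\infty[\phi(\tau)]$, and Lemma \ref{lem:clt} b) gives \eqref{eq:super}.

b) At step $k$, take $A=4^{-k}$. Choose $v_k$ so large that $\eta=v_k^2/4000$ is admissible and $\eta^2A/(100v_k^2)\ge k$. Then $\bQ_\infty[\tau^2]\le4/3$ and $\bQ_\infty[Y^2]=\infty$. So (B2) and \eqref{eq:super} hold.

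c) Enlarging $b$, we may assume that $b(t)\ge t/\log(e+t)$. Put $\tilde b(n)=\sqrt{n\,b(2n)}$. Then $\tilde b(n)=o(n)$ and $\tilde b(n)/b(2n)\to\infty$. The function
\[
\chi(y)=\#\{n\ge1:\tilde b(n)<|y|\}
\]
satisfies $\chi(y)/|y|\to\infty$ as $|y|\to\infty$.

At step $k$, apply Proposition \ref{prop:step2} b) with $2\eps\le4^{-k}$. Since $\bN[1]\le1/L$, we have $\bN[|Y|;|Y|>\sqrt L]\ge c-L^{-1/2}$. Thus $\bN_k[\chi(Y)]\ge k$ if $L_k$ is large. By \eqref{eq:transfer},
\[
\sum_n\bQ_\infty\big(|Y|>\tilde b(n)\big)=\bQ_\infty[\chi(Y)]=\infty .
\]
By the Borel--Cantelli lemma, almost surely the $n$-th cycle after time $0$ has $|Y_n|>\tilde b(n)$ for infinitely many $n$. As $\bQ_\infty[\tau]\le4/3$, this cycle lies in $[0,2n]$ for large $n$. At one of its endpoints $t$ we then have $|X_t|/b(t)\ge\tilde b(n)/(2b(2n))$. This proves the almost sure statement.

Finally, let $\beta<\beta'<1$ with $\beta'>0$. For every $r>1$ we have $\chi(y)\le C_r|y|^r$, so $\bQ_\infty[|Y|^r]=\infty$. Taking $r<1/\beta'$ shows that $n\bQ_\infty(|Y|>n^{\beta'})\to\infty$ along a subsequence. Along it, with probability tending to one, some cycle inside $[0,2n]$ has $|Y|>n^{\beta'}$. Reversing the sign of the first such cycle preserves the law. Hence $|X_{2n}|>n^{\beta'}$ with probability at least $1/2-o(1)$, and $(X_t/t^\beta)_{t\ge1}$ is not tight.
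\end{proof}

\end{document}
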